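\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\symp}{\mathfrak{sp}}
\newcommand{\cR}{\check R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Elliptic $R$-Matrices, Crossing Symmetry, and the Classical Series}
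\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vector $R$-matrices of $\so_N$ and $\symp_N$ have no elliptic analog of vertex type, except for $\so_3$, $\so_4$, $\so_6$ and $\symp_2$. This is a quantum counterpart, for the classical series, of a theorem of Belavin and Drinfeld. It holds at a fixed value of the Planck constant, with no quasi-classical limit and no assumption on the dimension of the state space. We deduce it from a structure theorem for crossing-symmetric elliptic solutions of the Yang--Baxter equation with two poles per period. Outside finitely many values of the parameters, such a solution has dimension $2$, $3$, $4$, $6$ or $8$. We give one formula for all of them, apart from sign-twisted solutions in dimensions $2$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}

The quantum Yang--Baxter equation with spectral parameter (QYBE)
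\begin{equation}\label{eq:ybe}
R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u),\qquad R(u)\in\End(V\otimes V),
\end{equation}
has a rational and a trigonometric solution on the vector representation of every classical Lie algebra \cite{Jimbo,ZZ}. For $\so_N$ and $\symp_N$ the rational one is
\begin{equation}\label{eq:rational}
R(u)=-\frac1\eta+\frac Pu-\frac K{u-\kappa},\qquad
2\kappa=\begin{cases}(N-2)\eta&\text{for }\so_N,\\ (N+2)\eta&\text{for }\symp_N.\end{cases}
\end{equation}
Here $P$ is the flip, $K$ is its partial transpose with respect to the invariant form, $\eta$ is the Planck constant, and $\kappa$ is the crossing parameter. In type A there is also an elliptic solution, due to Baxter \cite{Baxter} and Belavin \cite{Belavin}. In types B, C, D of general rank, the known elliptic solutions are face (IRF) models \cite{JMO}, that is, they depend on a dynamical parameter \cite{Felder}.

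Type A is distinguished in a similar way when there is no spectral parameter. In that case a vertex-IRF transformation removes the dynamical parameter from the standard exchange matrix in type A only \cite{BDF}, and Kalmykov \cite{Kalmykov} has explained this transformation by means of Whittaker modules over the mirabolic subalgebra. In the elliptic case much more is expected: outside type A there should be no vertex solution at all, whether or not it comes from a face model.

The usual argument for this is the theorem of Belavin and Drinfeld \cite{BD} that, among simple Lie algebras, only $\mathfrak{sl}_n$ has an elliptic classical $r$-matrix; see \cite{CWY} for an interpretation in perturbative gauge theory. That theorem concerns the first-order term of a family $1+\eta r(u)+O(\eta^2)$. It does not apply to a solution that exists for an isolated value of $\eta$, or to a family with a singular limit. Nor does it apply when the state space has non-classical dimension, as happens for trigonometric solutions of Temperley--Lieb type. So one may ask whether the quantum equation itself forbids elliptic solutions of types B, C, D. We show that it does.

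Fix a lattice $\Lambda\subset\C$, put $E=\C/\Lambda$, and write $\equiv$ for congruence modulo $\Lambda$. We call a solution of \eqref{eq:ybe} an \emph{orthosymplectic elliptic $R$-matrix} if it is $\Lambda$-periodic up to sign and conjugation in the first factor, and shares two properties with \eqref{eq:rational}: its poles are simple and lie over $0,\kappa\in E$, with residue $P$ at $0$, and it is crossing-symmetric (Definition~\ref{def:main}). Up to a scalar factor, this includes every regular crossing-symmetric solution that is a matrix theta function of degree two in Belavin's sense (Proposition~\ref{prop:normal}). The definition mentions neither a Lie algebra nor a Planck constant. The latter is recovered, up to sign, from the identity
\[
R(u)R_{21}(-u)=\wp(\eta)-\wp(u).
\]
We call $R$ \emph{non-resonant} if $2\kappa\not\equiv0$ and $4\eta\not\equiv0$. Our main result is the following, see Theorem~\ref{thm:main}.

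\begin{thmx}\label{thm:A}
Let $R$ be a non-resonant orthosymplectic elliptic $R$-matrix on $V$. Then
\[
\dim V\in\{2,3,4,6,8\}\qquad\text{and}\qquad 2\kappa\equiv\pm m\eta\ \text{ for some } m\in\{1,2,4\}.
\]
\end{thmx}

We call $R$ \emph{even} if the sign in its periodicity law is trivial. For non-resonant $R$ this is automatic unless $\dim V$ is $2$ or $4$. The even solutions can be listed, see Theorem~\ref{thm:class}.

\begin{thmx}\label{thm:B}
For each $\kappa$ with $2\kappa\not\equiv0$ there are finitely many even orthosymplectic elliptic $R$-matrices with crossing parameter $\kappa$, up to a change of basis. They are given by the explicit formulas \eqref{eq:formula}--\eqref{eq:offdiag}, and each of the dimensions $2,3,4,6,8$ occurs.
\end{thmx}

Following \eqref{eq:rational}, we say that $R$ is \emph{of type $\so_N$} ($N\ge3$) if $2\kappa\equiv\pm(N-2)\eta$, and \emph{of type $\symp_N$} ($N\geq 2$ even) if $2\kappa\equiv\pm(N+2)\eta$. Only the positions of the singular points are prescribed; we do not ask that $\dim V=N$.

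\begin{thmx}\label{thm:C}
Let $\eta\in E$ have order greater than $N+6$, for instance infinite order. An orthosymplectic elliptic $R$-matrix with Planck constant $\eta$ exists in type $\so_N$ if and only if $N\in\{3,4,6\}$, and in type $\symp_N$ if and only if $N=2$. In other words, it exists exactly when all simple factors of the Lie algebra are of type A.
\end{thmx}

The proof of Theorem~\ref{thm:A} has two steps. The first adapts the residue argument of \cite{BD}. A classical $r$-matrix has one pole, whose residue must vanish on the invariants of the monodromy. At finite $\eta$ this pole splits into two, with residues $P$ and $-K$. For even $R$, the residue theorem then says that transposition is the identity on the commutant of the monodromy. This makes the monodromy finite and bounds $\dim V$. The second step has no classical counterpart. We restrict $R$ to the invariants in $V\otimes V$ and apply Abel's theorem to the determinant. This expresses $2\kappa$ in terms of $\eta$ and the ranks of a few matrices of size at most four.

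Let us comment on earlier work. The idea of determining an $R$-matrix from its periodicity and residues is Belavin's \cite{Belavin}, see also \cite{RT}. Crossing-symmetric elliptic solutions in dimension two appear in \cite{Zam}. Solutions for the algebras allowed by Theorem~\ref{thm:C} can be obtained from type A by fusion, see \cite{Fateev,Konno} for dimension three and \cite{Qiao} for dimension four; what is new in that theorem is the non-existence. Elliptic classical $r$-matrices for superalgebras were studied in \cite{LS}. Motegi \cite{Motegi} recently constructed an elliptic solution on $\C^{2|2}$ by adding to a classical $r$-matrix a constant diagonal matrix determined from unitarity. Formula \eqref{eq:formula} has the same shape, and, as in \cite{BD,Motegi}, we verify the Yang--Baxter equation with Liouville's theorem.

We do not treat the exceptional Lie algebras, for which the residues are not all of the form $P$ or $K$. We also do not list the odd solutions in dimensions $2$ and $4$, although Theorems~\ref{thm:A} and~\ref{thm:C} cover them.

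\medskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:background} contains the definitions and the unitarity relation. In Section~\ref{sec:monodromy} we determine the monodromy, and in Section~\ref{sec:crossing} we prove Theorem~\ref{thm:A}. Section~\ref{sec:class} is devoted to Theorem~\ref{thm:B}, and Section~\ref{sec:application} to Theorem~\ref{thm:C}.

\section{Background: elliptic $R$-matrices}\label{sec:background}

\subsection{General setup}
Let $\Lambda=\Z\omega_1+\Z\omega_2$, and let $\wp,\zeta$ be its Weierstrass functions. A function $f$ has \emph{multiplier} $\chi\in\Hom(\Lambda,\C^\times)$ if $f(u+\omega)=\chi(\omega)f(u)$ for $\omega\in\Lambda$. We use the following standard facts.

Taking the associated line bundle gives a homomorphism $\chi\mapsto[\chi]\in\mathrm{Pic}^0(E)=E$. Its kernel consists of the characters $\omega\mapsto e^{a\omega}$, and it is bijective on unitary characters. Suppose that $[\chi]\ne0$. Then an entire function with multiplier $\chi$ is zero. There is a unique function $\phi_\chi$ with multiplier $\chi$ that is holomorphic outside $\Lambda$ and has a simple pole with residue $1$ at $0$. It vanishes exactly over $[\chi]$, and
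\begin{equation}\label{eq:phi}
\phi_\chi(-u)=-\phi_{\chi^{-1}}(u),\qquad \phi_\chi(u)\phi_\chi(-u)=\wp([\chi])-\wp(u).
\end{equation}
For the trivial character we put $\phi_1=\zeta$; the first identity remains true.

Throughout, $V$ is a vector space with $2\le\dim V<\infty$, and the subscripts $1,2,3$ on operators indicate tensor factors. Let $\tau$ be an anti-automorphism of the algebra $\End(V)$, and put $K=\tau_1P$. Writing $\tau(X)=CX^{\mathsf T}C^{-1}$, one checks that
\begin{equation}\label{eq:PK}
\tau_1\tau_2P=P,\qquad \Tr_1(X_1P)=X,\qquad \Tr_1(X_1K)=\tau^{-1}(X),\qquad PK=b\beta .
\end{equation}
Here $b\in V\otimes V$ is a non-degenerate tensor, and $\beta\colon V\otimes V\to\C$ is a non-degenerate bilinear form with $\beta(\tau(X)v,w)=\beta(v,Xw)$. We do not assume that $\beta$ is symmetric or skew-symmetric.

\subsection{Definition and first properties}

\begin{Definition}\label{def:main}
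An \emph{orthosymplectic elliptic $R$-matrix} is a meromorphic solution $R$ of \eqref{eq:ybe} on $\C$ with the following properties.
\begin{itemize}
\item[(E1)] There are $g_\omega\in\GL(V)$ and a character $\varepsilon\colon\Lambda\to\{\pm1\}$ such that
\[
R(u+\omega)=\varepsilon(\omega)\,g_{\omega,1}R(u)g_{\omega,1}^{-1},\qquad\omega\in\Lambda.
\]
\item[(E2)] For some $\kappa\notin\Lambda$, all poles of $R$ are simple and lie in $\Lambda\cup(\kappa+\Lambda)$, and $\Res_0R=P$.
\item[(E3)] $R(\kappa-u)=c\,\tau_1R_{21}(u)$ for an anti-automorphism $\tau$ and a constant $c\neq0$.
\end{itemize}
We call $R$ \emph{even} if $\varepsilon=1$, and \emph{odd} otherwise.
\end{Definition}

Taking residues at $u=0$ in (E3) gives $\Res_\kappa R=-cK$. Thus $\cR=PR$ satisfies
\begin{equation}\label{eq:check}
\cR(u+\omega)=\varepsilon(\omega)\,g_{\omega,2}\cR(u)g_{\omega,1}^{-1},\qquad \Res_0\cR=1,\qquad\Res_\kappa\cR=-c\,b\beta .
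\end{equation}

\begin{Lemma}\label{lem:unitarity}
Let $R$ be a solution of \eqref{eq:ybe} that satisfies {\rm(E1)} with an arbitrary character $\varepsilon$, satisfies {\rm(E2)}, and has a residue of rank one at $\kappa$. Then $R(u)$ commutes with all $g_\omega\otimes g_\omega$, and there is $\eta\in E\setminus\{0\}$, unique up to sign, such that
\begin{equation}\label{eq:unitarity}
R(u)R_{21}(-u)=\cR(u)\cR(-u)=\wp(\eta)-\wp(u).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\rho(u)=R(u)R_{21}(-u)$. The residue of \eqref{eq:ybe} along $u+v=0$ gives $\rho_{12}(u)=\rho_{23}(-u)$. Hence $\rho$ acts trivially in both factors, so it is an even scalar function, and $\rho(u)=-u^{-2}+O(1)$.

For $G=g_\omega\otimes g_\omega$, condition (E1) gives
\[
\rho(u+\omega)\,G^{-1}=\rho(u)\,R(u)G^{-1}R(u)^{-1}.
\]
Taking determinants, we see that $\rho(u+\omega)/\rho(u)$ is constant. The constant is $1$, because $uR(u)\to P$ as $u\to0$ and $P$ commutes with $G$. So $R(u)$ commutes with $G$, and $\rho$ is elliptic.

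At a point of $\pm\kappa+\Lambda$, each polar coefficient of $R(u)R_{21}(-u)$ is a scalar operator of rank at most $2<\dim(V\otimes V)$, hence zero. Therefore $\rho+\wp$ is constant, and we write it as $\wp(\eta)$.
\end{proof}

The next statement shows that Definition~\ref{def:main} only fixes the scalar factor in the usual notion of an elliptic $R$-matrix of degree two.

\begin{Proposition}\label{prop:normal}
Let $S$ be an entire solution of \eqref{eq:ybe} with $S(0)=P$ and $S(u)\ne0$ for all $u$. Suppose that
\[
S(u+\omega)=e_\omega(u)\,g_{\omega,1}S(u)g_{\omega,1}^{-1},\qquad S(\kappa-u)=f(u)\,\tau_1S_{21}(u),
\]
where $e_\omega$ is a factor of automorphy of a line bundle of degree two on $E$, and $f$ is a meromorphic function. Then $S/\theta$ is an orthosymplectic elliptic $R$-matrix for some entire function $\theta$.
\end{Proposition}

\begin{proof}
As $S$ has no zeros, $f$ is entire and has no zeros. So $S(\kappa)$ has rank one, and $\kappa\notin\Lambda$. There are a unitary character $\varepsilon$ and an entire function $\theta$, with simple zeros exactly on $\Lambda\cup(\kappa+\Lambda)$, such that $\theta(u+\omega)=\varepsilon(\omega)^{-1}e_\omega(u)\theta(u)$ and $\theta'(0)=1$.

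Then $R=S/\theta$ satisfies the assumptions of Lemma~\ref{lem:unitarity}, and (E3) holds with an entire function $c(u)$ in place of $c$. Shift $u$ by $\omega$ in (E3). Since $R$ commutes with $g_\omega\otimes g_\omega$, we get $c(u+\omega)=\varepsilon(\omega)^{-2}c(u)$. Hence $c$ is bounded, so it is constant and $\varepsilon^2=1$.
\end{proof}

\section{Monodromy}\label{sec:monodromy}

In this section and the next, $R$ is an orthosymplectic elliptic $R$-matrix. The operator $g_\omega\otimes g_\omega$ commutes with $b\beta$, so it multiplies $\beta$ by a scalar. We rescale $g_\omega$ so that it preserves $\beta$. Then it also preserves $b$, and $\tau(g_\omega)=g_\omega^{-1}$.

Computing the residue of $R$ at $\omega+\omega'$ in two ways shows that $g_\omega g_{\omega'}$ is proportional to $g_{\omega+\omega'}$. Both preserve $\beta$, so $g_\omega g_{\omega'}=\pm g_{\omega+\omega'}$. We call $\Gamma=\{\pm g_\omega\}$ the \emph{monodromy group}, and put
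\[
\cD=\End_\Gamma(V),\qquad \Lambda'=\{\omega\in\Lambda\mid g_\omega\in\cD\}.
\]
There are two cases. In the \emph{abelian} case $g_{\omega_1}$ and $g_{\omega_2}$ commute, and $\Lambda'=\Lambda$. In the \emph{Heisenberg} case they anticommute, and $\Lambda'=2\Lambda$.

\subsection{The residue identity}

\begin{Lemma}\label{lem:residue}
Let $X\in\End(V)$ and $a\in\C$ satisfy $g_\omega Xg_\omega^{-1}=\varepsilon(\omega)e^{a\omega}X$ for all $\omega\in\Lambda$. Then $\tau(X)=c\,e^{a\kappa}X$.
\end{Lemma}

\begin{proof}
By (E1), the function $e^{au}\Tr_1(X_1R(u))$ is elliptic. By \eqref{eq:PK}, its residues are $X$ and $-c\,e^{a\kappa}\tau^{-1}(X)$. Their sum is zero.
\end{proof}

\begin{Definition}
Let $g\colon\Lambda\to\GL(V)$ satisfy $g_\omega g_{\omega'}=\pm g_{\omega+\omega'}$ and $\tau(g_\omega)=g_\omega^{-1}$. The triple $(V,g,\tau)$ is \emph{admissible} if $\tau$ is the identity on $\cD$.
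\end{Definition}

Below, $\sigma_x$ and $\sigma_z$ are the Pauli matrices.

\begin{Proposition}\label{prop:admissible}
A triple is admissible if and only if $V=V_1\oplus\dots\oplus V_r$ is a sum of distinct members of one of the following two lists of four irreducible representations:
\[
g_{\omega_1},g_{\omega_2}\in\{1,-1\};\qquad\qquad
g_{\omega_1}\in\{\sigma_z,\sqrt{-1}\,\sigma_z\},\quad g_{\omega_2}\in\{\sigma_x,\sqrt{-1}\,\sigma_x\}.
\]
In particular, $\Gamma$ is finite, $r\le4$, and $\dim V\in\{2,3,4,6,8\}$. Each such sum carries an admissible $\tau$, unique up to isomorphism.
\end{Proposition}

\begin{proof}
Let the triple be admissible. A central element $z\in\Gamma$ lies in $\cD$, so $z=\tau(z)=z^{-1}$. Hence $\Gamma$ is finite and $V$ is semisimple. The identity map of $\cD$ is an anti-automorphism, so $\cD$ is commutative and $V$ is multiplicity-free. In the abelian case, $g_{\omega_1}$ and $g_{\omega_2}$ are involutions, which gives the first list. In the Heisenberg case, their squares act by signs on each irreducible summand, which gives the second list.

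Conversely, each listed representation has a non-degenerate invariant form, unique up to a scalar. Distinct summands are orthogonal for any invariant form, so $\tau$ fixes the projections onto them, and these span $\cD$. The scalars can be absorbed by rescaling the summands.
\end{proof}

For an admissible triple, let $\pi_i$ be the projection onto $V_i$, and let $n=\dim V_i\in\{1,2\}$. Write $b=\sum_ib_i$ with $b_i\in V_i\otimes V_i$. The $V_i$ are self-dual and pairwise non-isomorphic, so
\begin{equation}\label{eq:W}
(V\otimes V)^\Gamma=\bigoplus_{i=1}^r\C b_i,\qquad \beta(b_i)\neq0,\qquad Pb_i=s_ib_i,\quad s_i=\pm1.
\end{equation}
We have $s_i=-1$ only for the representation $(\sqrt{-1}\,\sigma_z,\sqrt{-1}\,\sigma_x)$.

\subsection{Even and odd solutions}

\begin{Proposition}\label{prop:monodromy}\leavevmode
\begin{enumerate}
\item If $R$ is even, then $c=1$ and $(V,g,\tau)$ is admissible.
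\item If $R$ is odd and $\Gamma$ is Heisenberg, then $(V,g,\tau)$ is admissible and $\dim V\in\{2,4\}$.
\item If $R$ is odd, $\Gamma$ is abelian and $4\eta\not\equiv0$, then $V$ is a sum of two or four distinct characters of $\Gamma$, which come in mutually inverse pairs.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Apply Lemma~\ref{lem:residue} with $a=0$, first to $X=1$ and then to any $X\in\cD$.

(2) There is $h=g_{\omega_0}$, with $\omega_0\notin2\Lambda$, such that $g_\omega hg_\omega^{-1}=\varepsilon(\omega)h$ for all $\omega$. By Lemma~\ref{lem:residue}, $\tau(hZ)=c\,hZ$ for all $Z\in\cD$. For $Z=1$ this says that $h^{-1}=ch$, and then for general $Z$ it says that $\tau(Z)=Z$. So the triple is admissible and $h^2$ is a scalar. On the second list of Proposition~\ref{prop:admissible}, $h^2$ takes each of the values $\pm1$ twice. Hence $r\le2$.

(3) After changing signs, we may assume that $g$ is a representation of $\Lambda$. Define the \emph{class} of an eigenvector with character $\chi$ to be $[\chi]$, and let $\cX\subset E$ be the set of classes of eigenvectors in $V$. Since $V$ is self-dual, $\cX=-\cX$. The point $e=[\varepsilon]$ has order two.

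\smallskip
\emph{Step 1. If $x,x+e\in\cX$, then $2x=e$, and the generalized eigenspaces of class $x$ have total dimension one.}

Identify $p\otimes q\in V\otimes V$ with the operator $p\,\beta(q,\cdot)$. This identification is $\Gamma$-equivariant, and $\tau(p\otimes q)=q\otimes\Theta p$, where $\beta(\Theta p,v)=\beta(v,p)$. By Lemma~\ref{lem:residue}, an eigenvector of class $e$ in $V\otimes V$ is an eigenvector of $\tau$, with a nonzero eigenvalue that depends only on its character.

Apply this to $p\otimes q$, where $p$ and $q$ are any eigenvectors of classes $x+e$ and $-x$. It follows that $q$ is proportional to $p$. So $2x=e$, and $p$ is the only eigenvector of class $-x$ up to a scalar.

Suppose that the generalized eigenspace of $p$ contains a $\Gamma$-stable plane with basis $p,p'$. Then $p\otimes p$ and $p\otimes p'-p'\otimes p$ have the same character, and hence the same $\tau$-eigenvalue $\lambda$. The first tensor gives $\Theta p=\lambda p$. The second then gives
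\[
\lambda\,p'\otimes p-p\otimes\Theta p'=\lambda\,p\otimes p'-\lambda\,p'\otimes p,
\]
so $\lambda=0$, a contradiction. Thus the class $-x$ contributes one dimension to $V$, and by duality so does $x$.

\smallskip
\emph{Step 2. Let $v,w$ be eigenvectors of classes $x,y$ with $\beta(v,w)=0$. If $x+e\notin\cX$, then $\eta=\pm(e-x+y)$ in $E$.}

Let $\chi_v,\chi_w$ be the characters, and put $F(u)=\cR(u)(v\otimes w)$. By \eqref{eq:check}, $F$ has no poles outside $\Lambda$, and $F(u+\omega)=T_\omega F(u)$ with $T_\omega=\varepsilon(\omega)\chi_v(\omega)^{-1}g_{\omega,2}$. Since $x+e\notin\cX$, all eigencharacters of $T$ have nonzero class. In particular this holds for $\chi=\varepsilon\chi_v^{-1}\chi_w$.

The function $F(u)-\phi_\chi(u)\,v\otimes w$ is entire and has the same transformation law. Putting $T$ in triangular form, we see that it vanishes. Now compare \eqref{eq:phi} with \eqref{eq:unitarity}.

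\smallskip
\emph{Step 3.} Suppose that $x\in\cX$ and $x+e\notin\cX$, and let $v$ be an eigenvector of class $x$. If $2x\ne0$, then $\beta(v,v)=0$, and Step~2 gives $\eta=e$, which is excluded. So $2x=0$ for all such $x$. Together with Step~1, this shows that $4\cX=0$. The subspace $\{w\mid\beta(v,w)=0\}$ is nonzero and $\Gamma$-stable, so it contains an eigenvector. Step~2 now gives $4\eta\equiv0$, a contradiction.

Therefore Step~1 applies to every $x\in\cX$. The equation $2x=e$ has four solutions, and they form two pairs $\{x,-x\}$. The claim follows.
\end{proof}

\section{The crossing parameter}\label{sec:crossing}

\begin{Theorem}\label{thm:main}
Let $R$ be non-resonant. Then $\dim V\in\{2,3,4,6,8\}$, and $2\kappa\equiv\pm m\eta$ for some $m\in\{1,2,4\}$.
\end{Theorem}

The statement on the dimension follows from Propositions~\ref{prop:admissible} and~\ref{prop:monodromy}. For the second statement we may assume, for the rest of this section, that
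\begin{equation}\label{eq:generic}
2\kappa\not\equiv\pm2\eta.
\end{equation}
Then $0,\pm\kappa,\pm\eta$ are five distinct points of $E$.

The space $W=(V\otimes V)^\Gamma$ is preserved by $\cR(u)$. Put $M(u)=\cR(u)|_W$ and $r=\dim W$. In cases (1) and (2) of Proposition~\ref{prop:monodromy}, $W$ is described by \eqref{eq:W}, and $\varepsilon$ is trivial on $\Lambda'$. In case (3), $r=\dim V\in\{2,4\}$.

\begin{Lemma}\label{lem:abel}
For $\omega\in\Lambda/\Lambda'$, let $k_\omega=\dim\ker M(\eta+\omega)$. Then $\dim\ker M(-\eta-\omega)=r-k_\omega$, and
\begin{equation}\label{eq:abel}
2\kappa\equiv\sum_{\omega\in\Lambda/\Lambda'}(2k_\omega-r)\,\eta .
\end{equation}
\end{Lemma}

\begin{proof}
For $\omega\in\Lambda'$, the operators $g_{\omega,1}$ and $g_{\omega,2}$ preserve $W$ and are mutually inverse on it. By \eqref{eq:check}, the shift by $\omega$ multiplies $\det M$ by $\varepsilon(\omega)^r\det(g_{\omega,2}|_W)^2$. In cases (1) and (2) this factor is $1$, because $\varepsilon(\omega)=1$ and $g_\omega^2=1$. In case (3) it is $1$, because $r$ is even and the characters come in inverse pairs. So $\det M$ is a meromorphic function on $\C/\Lambda'$.

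Next we find the poles of $M$. At each point of $\Lambda$ it has a simple pole with invertible residue. On $\kappa+\Lambda'$ its residue has rank one, since $b\in W$ and $\beta|_W\ne0$. For $\omega\in\Lambda\setminus\Lambda'$, the residue of $\cR$ at $\kappa+\omega$ preserves $W$, while its image is spanned by $g_{\omega,2}b\notin W$. So $M$ is holomorphic at $\kappa+\omega$.

Together with $M(u)^{-1}=M(-u)/(\wp(\eta)-\wp(u))$, this determines the divisor of $\det M$ on $\C/\Lambda'$.
\begin{itemize}
\item There is a pole of order $r$ at each point of $\Lambda/\Lambda'$.
\item There is a simple pole at $\kappa$. Indeed, the residue of $M$ there has rank one, and $M^{-1}$ is holomorphic and not invertible there. Consequently there is a simple zero at $-\kappa$.
\item At $\pm(\eta+\omega)$, the matrix $M$ is holomorphic and $M^{-1}$ has at most a simple pole. By the Smith normal form, the order of $\det M$ equals $\dim\ker M$. By \eqref{eq:unitarity}, the two orders add up to $r$.
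\end{itemize}
Elsewhere both $M$ and $M^{-1}$ are holomorphic. Abel's theorem, read modulo $\Lambda$, gives \eqref{eq:abel}.
\end{proof}

\begin{Lemma}\label{lem:rank}
In cases {\rm(1)} and {\rm(2)}, let $u\equiv\pm\eta$. If $r\ge2$, then $M(u)\ne0$. If $r=4$, then $M(u)$ has rank at least two.
\end{Lemma}

\begin{proof}
We use the basis $b_i$. For $\omega\in\Lambda'$, the operator $g_\omega$ acts on $V_i$ by a sign $\alpha_i(\omega)$. For $i\ne j$, the product $\alpha_i\alpha_j$ is a nontrivial character of $\Lambda'$, and it is the multiplier of the entry $M_{ij}$.

The residues of $M$ on $\Lambda$ are $\pm g_{\omega,2}g_{\omega,1}^{-1}$, which are diagonal. So the only poles of $M_{ij}$ lie on $\kappa+\Lambda'$, and
\[
M_{ij}(u)=c_j\,\psi_{ij}(u-\kappa),\qquad c_j=-c\,\beta(b_j)\neq0,
\]
where $\psi_{ij}$ is the function $\phi_{\alpha_i\alpha_j}$ for the lattice $\Lambda'$. The zeros of $\psi_{ij}$ lie in $\frac12\Lambda'$, so $M_{ij}(u)\ne0$ by \eqref{eq:generic}.

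If $r=4$, then $\alpha_1\alpha_2\alpha_3\alpha_4=1$. Hence $\psi_{12}=\psi_{34}$ and $\psi_{14}=\psi_{32}$, and
\[
M_{12}M_{34}-M_{14}M_{32}=c_2c_4\bigl(\psi_{12}^2-\psi_{14}^2\bigr)(u-\kappa).
\]
By \eqref{eq:phi}, $\psi_{12}^2-\psi_{14}^2$ is the difference of the values of the Weierstrass function of $\Lambda'$ at two distinct half-periods. This is a nonzero constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be the integer multiplying $\eta$ in \eqref{eq:abel}. It is nonzero, as $2\kappa\not\equiv0$. In case (3) the sum has one term and $r\in\{2,4\}$, so $|m|\in\{2,4\}$.

In cases (1) and (2) we apply Lemma~\ref{lem:rank} at $\eta+\omega$ and at $-\eta-\omega$. If $r=2$ or $r=4$, it gives $k_\omega=r/2$, so $m=0$; thus these values of $r$ do not occur under \eqref{eq:generic}. If $r=3$, it gives $2k_\omega-r=\pm1$, and the same is trivially true if $r=1$. The sum has one or four terms, so $|m|\in\{1,2,4\}$.
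\end{proof}

\section{Classification of even solutions}\label{sec:class}

Fix an admissible triple and $\kappa$ with $2\kappa\not\equiv0$. The lattice $\Lambda$ acts on $\End(V)$ by conjugation through a finite quotient, and $\tau$ preserves the weight spaces $\End(V)_\chi$. Write
\[
P=\sum_\chi P_\chi,\qquad P_\chi\in\End(V)_\chi\otimes\End(V)_{\chi^{-1}},\qquad K_\chi=\tau_1P_\chi .
\]
For $A=\sum_{i,j}a_{ij}\,\pi_i\otimes\pi_j\in\cD\otimes\cD$, put
\begin{equation}\label{eq:formula}
R^A(u)=A+\sum_\chi\bigl(\phi_\chi(u)P_\chi-\phi_\chi(u-\kappa)K_\chi\bigr).
\end{equation}
By admissibility, $K_\chi=P_\chi$ for the trivial character, so its contribution is a multiple of the elliptic function $\zeta(u)-\zeta(u-\kappa)$. Hence $R^A$ satisfies (E1) with $\varepsilon=1$ and (E2). It also commutes with all $g_\omega\otimes g_\omega$.

By \eqref{eq:W}, the equation $\cR^A(-\kappa)b=0$, that is,
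\begin{equation}\label{eq:diag}
\sum_is_ia_{ii}\,b_i=-\cR^0(-\kappa)\,b,
\end{equation}
has a unique solution $(a_{11},\dots,a_{rr})$. For $i\neq j$, Schur's lemma shows that $\Hom(V_i,V_j)$ is a sum of $n^2$ distinct nontrivial characters $\chi$ of $\Lambda$. Let $\gamma_{ij}=\gamma_{ji}$ be the average of the corresponding numbers $\wp([\chi])$.

\begin{Theorem}\label{thm:class}
Let the $a_{ii}$ be given by \eqref{eq:diag}. Then there is $\eta$, depending only on the triple and on $\kappa$, such that $\cR^A(u)\cR^A(-u)b=(\wp(\eta)-\wp(u))b$. If moreover
\begin{equation}\label{eq:offdiag}
a_{ij}=a_{ji},\qquad a_{ij}^2=\wp(\eta)-\gamma_{ij}\qquad(i\neq j),
\end{equation}
then $R^A$ is an even orthosymplectic elliptic $R$-matrix with Planck constant $\eta$. Every even orthosymplectic elliptic $R$-matrix with $2\kappa\not\equiv0$ is of this form.
\end{Theorem}

Together with Proposition~\ref{prop:admissible}, this implies Theorem~\ref{thm:B}. We first solve the crossing and unitarity conditions, and then show that they imply the QYBE.

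\subsection{Crossing and unitarity}

\begin{Lemma}\label{lem:crossunit}
The function $R^A$ satisfies {\rm(E3)} with $c=1$ if and only if $a_{ij}=a_{ji}$ for all $i,j$. In that case, $U(u)=\cR^A(u)\cR^A(-u)$ has no poles outside $\Lambda$ if and only if \eqref{eq:diag} holds, and then
\[
U(u)=\sum_{i,j}c_{ij}\,\pi_i\otimes\pi_j-\wp(u),\qquad c_{11}=\dots=c_{rr},\qquad c_{ij}=a_{ij}^2+\gamma_{ij}\quad(i\ne j),
\]
where $c_{11}$ does not depend on the $a_{ij}$ with $i\neq j$.
\end{Lemma}

\begin{proof}
We have $\tau_1(P_\chi)_{21}=K_{\chi^{-1}}$ and $\tau_1(K_\chi)_{21}=P_{\chi^{-1}}$. With \eqref{eq:phi}, this gives $\tau_1R^A_{21}(u)=R^{A_{21}}(\kappa-u)$, which is the first claim.

Let $A$ be symmetric, and write $R=R^A$. Applying (E3) twice gives $\tau_1\tau_2R=R$. So the anti-automorphism $Y\mapsto P(\tau_1\tau_2Y)P$ fixes $\cR(u)$ and its residue $-b\beta$. The residues of $U$ at $\kappa$ and $-\kappa$ are $-b\beta\,\cR(-\kappa)$ and $\cR(-\kappa)\,b\beta$. The anti-automorphism exchanges them up to sign, so both vanish exactly when \eqref{eq:diag} holds.

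Assume that they vanish. We have $U(u+\omega)=g_{\omega,1}^{-1}U(u)g_{\omega,1}$ and $U(u)=-u^{-2}+O(1)$. So $U+\wp$ is entire and periodic under a sublattice of finite index. It is therefore a constant $C$. Since $C$ commutes with $g_{\omega,1}$ and with $g_\omega\otimes g_\omega$, it lies in $\cD\otimes\cD$.

As $U$ is even and $\cR(u)U(-u)=U(u)\cR(u)$, the operator $C$ commutes with $\cR(u)$, and hence with $b\beta$. So $b=\sum b_i$ is an eigenvector of $C$, and all $c_{ii}$ are equal. They can be computed on $(V\otimes V)^\Gamma$, where the off-diagonal $a_{ij}$ do not contribute.

Let $i\ne j$. All $K_\chi$ vanish on $V_i\otimes V_j$, and $P_\chi$ maps this space to $V_j\otimes V_i$. If $\chi$ is a weight of $\Hom(V_i,V_j)$ with weight vector $X_\chi$, then $P_\chi=n^{-1}X_\chi\otimes X_\chi^{-1}$ on $V_i\otimes V_j$; for other $\chi$ it is zero there. Take the component of $U=R_{21}(u)R(-u)$ that has trivial weight in the first factor. On $V_i\otimes V_j$ we obtain
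\[
c_{ij}-\wp(u)=a_{ij}^2+n^{-2}\sum_\chi\phi_\chi(u)\phi_\chi(-u)=a_{ij}^2+\gamma_{ij}-\wp(u).\qedhere
\]
\end{proof}

\subsection{The Yang--Baxter equation}

\begin{Lemma}\label{lem:ybe}
If $A$ is symmetric and $R=R^A$ satisfies \eqref{eq:unitarity}, then $R$ satisfies \eqref{eq:ybe}.
\end{Lemma}

\begin{proof}
Put $R_{ij}=R_{ij}(z_i-z_j)$ and
\[
Y_{123}(z_1,z_2,z_3)=R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}.
\]
Shifting $z_i$ by $\omega$ conjugates $Y$ by $g_{\omega,i}$. Up to such shifts, $Y$ has at most simple poles along $z_i=z_j$ and along $z_i-z_j=\kappa$, for $i<j$.

The residues along $z_1=z_2$ and $z_2=z_3$ vanish because $\Res_0R=P$. The residue along $z_1=z_3$ is
\[
\bigl(R_{12}(w)R_{21}(-w)-R_{23}(-w)R_{32}(w)\bigr)P_{13},\qquad w=z_1-z_2,
\]
which vanishes by \eqref{eq:unitarity}.

By (E3), we have $\tau_3R_{i3}(z_i-z_3)=R_{3i}(z_3+\kappa-z_i)$. Since $\tau_3(R_{13}R_{23})=\tau_3(R_{23})\tau_3(R_{13})$, and similarly in the other order, it follows that
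\begin{equation}\label{eq:rotation}
\tau_3Y_{123}(z_1,z_2,z_3)=-Y_{312}(z_3+\kappa,z_1,z_2).
\end{equation}
Thus the polar divisor of $Y$ is invariant under $(z_1,z_2,z_3)\mapsto(z_3+\kappa,z_1,z_2)$. This map sends $\{z_1-z_3=\kappa\}$ to $\{z_1=z_2\}$, sends $\{z_2-z_3=\kappa\}$ to $\{z_1=z_3\}$, and sends $\{z_1=z_3\}$ to $\{z_1-z_2=\kappa\}$. So $Y$ has no poles at all.

Hence $Y$ is constant, and it lies in $\cD^{\otimes3}$. There $\tau_3$ is the identity, and \eqref{eq:rotation} reads $Y_{123}=-Y_{312}$. Applying this three times gives $Y=-Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The vector $\cR^A(u)\cR^A(-u)b$ does not involve the off-diagonal $a_{ij}$, so the first claim follows from Lemma~\ref{lem:crossunit} with $\wp(\eta)=c_{11}$. The second follows from Lemmas~\ref{lem:crossunit} and~\ref{lem:ybe}.

Conversely, let $R$ be even. By Proposition~\ref{prop:monodromy}, its triple is admissible and $c=1$. The difference $R-R^0$ is entire, satisfies (E1), and commutes with all $g_\omega\otimes g_\omega$. So it is a constant $A\in\cD\otimes\cD$. By Lemmas~\ref{lem:unitarity} and~\ref{lem:crossunit}, $A$ satisfies \eqref{eq:diag} and \eqref{eq:offdiag}.
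\end{proof}

\section{Application: the classical series}\label{sec:application}

It remains to compute the Planck constants of the solutions of Theorem~\ref{thm:class}. Put
\[
s=\beta(b)=\Tr(PK)=n(s_1+\dots+s_r).
\]
This is the superdimension of $V$, if a summand with a skew-symmetric form is regarded as odd. By Proposition~\ref{prop:admissible}, the possible pairs $(\dim V,s)$ are as follows.
\[
\begin{array}{l|l}
\text{abelian monodromy}&(2,2),\ (3,3),\ (4,4)\\[2pt]
\text{Heisenberg monodromy}&(2,2),\ (2,-2),\ (4,4),\ (4,0),\ (6,6),\ (6,2),\ (8,4)
\end{array}
\]

\begin{Proposition}\label{prop:planck}
If $s\ne2$, the solutions of Theorem~{\rm\ref{thm:class}} have Planck constant $\eta\equiv\pm2\kappa/(s-2)$.
\end{Proposition}

\begin{proof}
Let $\kappa\to0$ with $t\notin\{0,1\}$ fixed. Then $\kappa\cR^0(\kappa t)\to t^{-1}-(t-1)^{-1}b\beta$. By \eqref{eq:diag}, $\kappa s_ia_{ii}\to D:=1-s/2$ for every $i$. So $\kappa M(\kappa t)$ tends to an operator that has $b$ as an eigenvector, with eigenvalue
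\[
\mu(t)=D+\frac1t-\frac s{t-1}=\frac{(Dt-1)(t+1)}{t(t-1)}.
\]
Since $\mu(t)\mu(-t)=D^2-t^{-2}$, we get $\kappa^2\wp(\eta)\to D^2\ne0$. Hence we can choose $\eta\in\C$ so that $2\kappa/\eta\to s-2$.

For small $\kappa\neq0$ the solution is non-resonant. By Theorem~\ref{thm:main}, $2\kappa-m\eta\in\Lambda$ for an integer $m$ with $|m|\le4$. This lattice point is small, so it is zero, and then $m=s-2$. Thus $\wp(\eta)=\wp(2\kappa/(s-2))$ for small $\kappa$. Both sides are meromorphic in $\kappa$, so they agree identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $h=N-2$ for $\so_N$ and $h=N+2$ for $\symp_N$. Suppose that a solution with $2\kappa\equiv\pm h\eta$ exists. The order of $\eta$ exceeds $h+4$, so the solution is non-resonant. By Theorem~\ref{thm:main}, $(h\pm m)\eta\equiv0$ for some $m\in\{1,2,4\}$ and some sign, which forces $h=m$. This leaves $\so_3$, $\so_4$, $\so_6$ and $\symp_2$.

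Conversely, in these four cases take $(\dim V,s)=(3,3)$, $(4,4)$, $(6,6)$, $(2,-2)$ respectively, and $\kappa=(s-2)\eta/2$. Theorem~\ref{thm:class} and Proposition~\ref{prop:planck} give the required solution.
\end{proof}

\begin{Example}
Let $\dim V=3$, with an orthonormal basis $v_i\in V_i$. For $\{i,j,k\}=\{1,2,3\}$, put $f_k=\phi_\chi$, where $\chi$ is the character of $\Hom(V_i,V_j)$. Thus $f_1^2,f_2^2,f_3^2$ are the differences between $\wp$ and its three half-period values. We have $\eta=2\kappa$, and, for one choice of the signs in \eqref{eq:offdiag},
\begin{align*}
R(u)(v_i\otimes v_j)={}&-f_k(2\kappa)\,v_i\otimes v_j+f_k(u)\,v_j\otimes v_i,\\
R(u)(v_i\otimes v_i)={}&\bigl(\zeta(u)+\zeta(\kappa-u)+\zeta(\kappa)-\zeta(2\kappa)-f_j(2\kappa)-f_k(2\kappa)\bigr)\,v_i\otimes v_i\\
&+f_k(\kappa-u)\,v_j\otimes v_j+f_j(\kappa-u)\,v_k\otimes v_k .
\end{align*}
This is a $21$-vertex model, as in \cite{Fateev}. As the periods tend to infinity, it tends to the $\so_3$ solution \eqref{eq:rational}.
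\end{Example}

\begin{Remark}
The face weights of \cite{JMO} in types B, C, D have the singular points prescribed by \eqref{eq:rational}. By Theorem~\ref{thm:C}, outside the four exceptional cases no vertex-IRF transformation can turn them into a crossing-symmetric elliptic vertex model with the same singular points. The transformation need not be universal or regular at $\eta=0$, because the obstruction is that its target does not exist.
\end{Remark}

\end{document}
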